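\documentclass[a4paper,12pt]{amsart}
\usepackage[margin=2cm]{geometry}
\usepackage{amsmath,amssymb,enumitem,hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{fact}[thm]{Fact}
\newtheorem*{thm*}{Theorem}
\newtheorem{customthm}{Theorem}
\newenvironment{numthm}[1]{\renewcommand\thecustomthm{#1}\customthm}{\endcustomthm}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem*{qn*}{Question}

\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\cl}{cl}
\DeclareMathOperator{\Epi}{Epi}
\DeclareMathOperator{\im}{im}
\newcommand{\mc}[1]{\mathcal{#1}}
\newcommand{\CF}{\mathcal{C}_F}
\newcommand{\sub}{\subseteq}
\newcommand{\Fr}{Fra\"{i}ss\'{e} }

\title{Permutation modules of sparse graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

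\begin{abstract}
We study the permutation module of Hrushovski's $\omega$-categorical sparse graph $M_F$. Over any non-zero ring, this module contains an infinite direct sum of non-zero submodules and has every countably generated discrete module as a subquotient. This gives a negative answer, over every field, to a question of Camina and Evans on the ascending chain condition for permutation modules of $\omega$-categorical structures. We also show that the answer remains negative for Ramsey structures.
\end{abstract}

\maketitle

\section{Introduction}

Let $M$ be a countable $\omega$-categorical structure, let $G=\Aut(M)$ and let $R$ be a ring with identity. The \emph{permutation module} $RM$ is the free $R$-module with basis $M$, regarded as an $RG$-module. As $G$ has finitely many orbits on $M^n$, each $RM^n$ is finitely generated. Submodules of these modules appear in model theory through the study of finite covers (\cite{AZ91}), and in computer science through weighted automata over infinite alphabets (\cite{BFKM24}). In both settings one needs to know whether the submodules are again finitely generated, that is, whether the ascending chain condition (ACC) holds.

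Camina and Evans (\cite{CE91}) derived the ACC from the existence of an enumeration of $M$ with a well-quasi-ordering property, of the kind introduced by Ahlbrandt and Ziegler in \cite{AZ86}. For some structures more is true:

\begin{thm*}[\cite{BFKM24}, \cite{YBK26}]
Let $M$ be the countable pure set, $(\mathbb{Q},<)$ or the Rado graph, and let $K$ be a field. Then $KM^n$ has finite length for every $n$.
\end{thm*}

The paper \cite{YBK26} covers further structures, including the limits of free amalgamation classes in finite binary languages. Finite length does not hold in general: if $M$ is an infinite vector space over $\mathbb{F}_2$, then $\mathbb{F}_2M$ has an infinite descending chain of submodules (see \cite{BFKM24}). For ascending chains we have the following question, which goes back to \cite{CE91} and was recently taken up in \cite{Eva} for Ramsey structures. We know of no earlier counterexample over any field.

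\begin{qn*}[Camina, Evans]
Let $M$ be $\omega$-categorical and let $K$ be a field. Does $KM$ satisfy the ACC on submodules?
\end{qn*}

We answer this using the $\omega$-categorical graphs $M_F$ given by Hrushovski's construction (\cite{Hru88}), where $F$ is a control function of logarithmic growth. These graphs are $2$-sparse, so their edges can be oriented with all out-degrees at most $2$. Evans, Hubi\v{c}ka and Ne\v{s}et\v{r}il (\cite{EHN19}) used such orientations to show that $M_F$ has no $\omega$-categorical Ramsey expansion. Sullivan (\cite{Sul24}) used them to show that, for a related graph $M_1$, all orbits in minimal flows of linear orders are meagre. Our main result shows that they also have algebraic consequences. Call an $RG$-module \emph{discrete} if each of its elements has an open stabiliser.

\begin{numthm}{\ref{main}}
Let $F$ be a control function, let $G=\Aut(M_F)$ and let $R$ be a non-zero ring.
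\begin{enumerate}
\item $RM_F$ contains a direct sum of infinitely many non-zero submodules. In particular, it satisfies neither the ascending nor the descending chain condition.
\item Every countably generated discrete $RG$-module is a quotient of a submodule of $RM_F$.
\end{enumerate}
\end{numthm}

So the counterexample is a single graph, which may be taken to be vertex-transitive, and it works in all characteristics at once. In the language of \cite{BFKM24}, an equivariant subspace of an orbit-finitely spanned space need not be orbit-finitely spanned.

The proof adapts the main idea of \cite[Section 4]{Sul24}. There, witness vertices force an orientation to contain a prescribed binary out-tree of large depth, and a contradiction arises because one vertex cannot be the head of two incompatible out-directed configurations. (Sullivan traces this last step to \cite[Theorem 5.2]{EHN19}.) We force out-trees in a similar way, but our witnesses are large pieces of expander graphs, which we call \emph{blocks}. A block forces a tree at more than half of its vertices, and no linear order is needed. Trees forced by different blocks cannot have the same head, and this makes the characteristic vectors of the blocks linearly independent.

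Since $M_F$ has no $\omega$-categorical Ramsey expansion, Theorem \ref{main} leaves open the case considered in \cite{Eva}. We settle this by a separate construction.

\begin{numthm}{\ref{ramsey}}
There is an $\omega$-categorical structure $N$ such that $\Aut(N)$ is extremely amenable and $RN$ fails the ACC for every non-zero ring $R$.
\end{numthm}

We have not settled whether the ACC, or finite length, holds for all structures homogeneous in a finite relational language.

\section{Background}

This section fixes notation and states the known results that we use. The material in Section \ref{ramseybackground} is needed only for Theorem \ref{ramsey}.

\subsection{Graphs and orientations: notation}

Graphs are simple. Subgraphs are induced, and we identify them with their vertex sets. We write $e(Y)$ for the number of edges inside $Y$, and $e(Y,Z)$ for the number of edges between disjoint sets $Y,Z$. A \emph{$2$-orientation} of a graph gives each edge one direction so that every vertex has out-degree at most $2$.

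\begin{fact}[{see \cite[Theorem 3.4]{EHN19}}]\label{orient}
A countable graph with $e(Y)\leq 2|Y|$ for all finite subgraphs $Y$ has a $2$-orientation.
\end{fact}

\subsection{Sparse graphs: \texorpdfstring{$\CF$ and $M_F$}{CF and MF}}

The \emph{predimension} of a finite graph $Y$ is $\delta(Y)=2|Y|-e(Y)$. A finite subgraph $A$ of a graph $B$ is \emph{closed}, written $A\leq_d B$, if $\delta(Y)>\delta(A)$ for all finite $Y$ with $A\subsetneq Y\sub B$. As $\delta$ is submodular, $A\leq_d B$ implies $A\cap Y\leq_d Y$ for all finite $Y\sub B$.

For $F:\mathbb{N}_+\to(0,\infty)$, let $\CF$ be the class of finite graphs whose non-empty subgraphs $Y$ all satisfy $\delta(Y)\geq F(|Y|)$.

\begin{defn}
We call $F$ a \emph{control function} if:
\begin{itemize}
\item $F$ is non-decreasing and unbounded, with $F(x)=O(\log x)$;
\item $F(1)\leq 2$, and $F(x+1)\leq F(x)+1$ for all $x$;
\item whenever $A\leq_d B_1,B_2\in\CF$, the free amalgam of $B_1,B_2$ over $A$ lies in $\CF$.
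\end{itemize}
\end{defn}

One example is $F(x)=1+\log_2x$. To check the last condition for it, let $Y$ be a subgraph of the free amalgam contained in neither $B_i$, and put $Y_i=Y\cap B_i$. Then $Y\cap A$ is a proper closed subgraph of each $Y_i$, so
\[\delta(Y)=\delta(Y_1)+\delta(Y_2)-\delta(Y\cap A)\geq 1+\max_i\delta(Y_i),\]
while $|Y|\leq2\max_i|Y_i|$.

\begin{fact}[{\cite{Hru88}; see \cite[Section 4]{EHN19}}]\label{MF}
For each control function $F$ there is a countable $\omega$-categorical graph $M_F$, all of whose finite subgraphs lie in $\CF$, such that:
\begin{enumerate}
\item every finite $Y\sub M_F$ is contained in a least finite closed set $\cl(Y)$;
\item if $A\leq_d M_F$ and $A\leq_d B\in\CF$, then the identity on $A$ extends to an embedding of $B$ in $M_F$ with closed image;
\item every isomorphism between finite closed subgraphs extends to an automorphism.
\end{enumerate}
\end{fact}

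For $F(x)=1+\log_2x$ every vertex of $M_F$ is closed, so $M_F$ is vertex-transitive and $RM_F$ is a cyclic module.

\subsection{Expanders}

If $Y$ is a subgraph of a finite $4$-regular graph $\Gamma$, then counting degrees gives
\[\delta(Y)=\tfrac12e(Y,\Gamma\setminus Y)=\delta(\Gamma\setminus Y).\]

\begin{fact}\label{expander}
There is $c>0$ such that, for infinitely many $n$, there is a $4$-regular graph $\Gamma$ with $n$ vertices and girth at least $c\log n$ in which $\delta(Y)\geq|Y|/8$ whenever $|Y|\leq n/2$.
\end{fact}

Indeed, Morgenstern (\cite{Mor94}, with $q=3$) constructs arbitrarily large connected $4$-regular graphs of logarithmic girth with second eigenvalue at most $2\sqrt3$. By \cite{AM85}, these satisfy $e(Y,\Gamma\setminus Y)\geq(2-\sqrt3)|Y|\geq|Y|/4$ for $|Y|\leq n/2$.

\subsection{Ramsey degrees}\label{ramseybackground}

A member $A$ of a \Fr class of finite structures has \emph{finite Ramsey degree} if there is $t$ with the following property. For all $B$ in the class and all $q$, there is $C$ in the class such that, for every $q$-colouring of the embeddings $A\to C$, some copy of $B$ in $C$ receives at most $t$ colours.

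\begin{fact}[\cite{Zuc16}, \cite{MNT16}]\label{zucker}
If every member of a \Fr class of finite structures has finite Ramsey degree, then the automorphism group of the limit has a coprecompact extremely amenable closed subgroup.
\end{fact}

Write $[k]=\{1,\dots,k\}$. A surjection $\sigma:W\to V$ from a finite linear order $W$ \emph{induces} a linear order on $V$, given by comparing least preimages. If $V$ is already linearly ordered, $\sigma$ is called \emph{rigid} when it induces the given order.

\begin{fact}[\cite{GR71}]\label{GR}
Let $V_1,\dots,V_b$ be non-empty finite sets, let $W_1,\dots,W_b$ be finite linear orders with $|W_n|\geq|V_n|$, and let $q\geq1$. There are $k_1,\dots,k_b$ with the following property. For every $q$-colouring of the tuples of surjections $([k_n]\to V_n)_{n\leq b}$, there are rigid surjections $f_n:[k_n]\to W_n$ such that, for surjections $\sigma_n:W_n\to V_n$, the colour of $(\sigma_nf_n)_{n\leq b}$ depends only on the orders induced by the $\sigma_n$.
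\end{fact}

This is the product form of the Graham--Rothschild theorem for rigid surjections. To obtain the statement above, colour a tuple of rigid surjections $\tau_n:[k_n]\to[|V_n|]$ by the list of colours of $(\pi_n\tau_n)_n$, where $(\pi_n)_n$ runs over all tuples of bijections $[|V_n|]\to V_n$.

\section{Blocks: large subgraphs of \texorpdfstring{$M_F$}{MF} with small predimension}\label{blocksection}

Fix a control function $F$. We construct finite subgraphs of $M_F$ which look locally like trees, but which lie in the closure of any small proportion of their vertices. The set $A$ below is needed only for part (2) of Theorem \ref{main}, and may be taken to be empty for part (1).

\begin{prop}\label{blocks}
Let $A\leq_d M_F$ be finite and let $\ell\geq1$. There are a finite set $X\sub M_F\setminus A$ and an integer $r\geq\ell$ such that $B=X\cup A$ is closed in $M_F$ and, writing $m=2^r$:
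\begin{enumerate}[label=\textup{(B\arabic*)}]
\item $X$ has maximum degree at most $4$ and girth greater than $2r$, with $\delta(X)\leq2m$ and $|X|>4m^3$;
\item $\cl(Y)=B$ for every $Y\sub X$ with $|Y|\geq m$;
\item $B$ has minimum degree at least $2$, and every automorphism of $B$ fixes $A$ pointwise;
\item every subgraph of $B$ which meets $X$ and has at most $\ell$ vertices has a vertex of degree at most $1$.
\end{enumerate}
\end{prop}

\begin{proof}
Write $A=\{a_1,\dots,a_s\}$ and $p=\sum_{i=1}^s(i+5)$. Choose $L\geq\ell$ such that
\begin{equation}\label{choiceL}
y/8-p>\max\{F(y+s),\delta(A)\}\quad\text{for all }y\geq L.
\end{equation}
Let $\Gamma$ be a graph on $n$ vertices from Fact \ref{expander}, and put $r=\lceil2\log_2\log_2n\rceil$, so that $m=2^r$ has order $(\log n)^2$. We take $n$ large enough that $r\geq\ell$, the girth of $\Gamma$ exceeds both $2r$ and $L$, and
\begin{equation}\label{choicen}
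m/8-p>\max\{F(n+s),\delta(A)\},\qquad n-16m>\max\{4m^3,4^{L+1}p\}.
\end{equation}

\emph{The graph $X$.} Among all $Z\sub\Gamma$ with $m\leq|Z|\leq n-m$, choose one with $\delta(Z)$ least. Passing to the complement if necessary, assume $|Z|\leq n/2$. Any set of size $m$ has predimension at most $2m$, so
\[m/8\leq|Z|/8\leq\delta(Z)\leq2m.\]
Let $X=\Gamma\setminus Z$. Then $|X|\geq n-16m$ and $\delta(X)=\delta(Z)$, which gives (B1). Every subset of $X$ has at most $n-m$ vertices, so the choice of $Z$ gives
\begin{equation}\label{minimal}
\delta(Y)\geq\delta(X)\geq m/8\quad\text{for all }Y\sub X\text{ with }|Y|\geq m.
\end{equation}

\emph{The graph $B$.} A ball of radius $L$ in $\Gamma$ has fewer than $4^{L+1}$ vertices. So we can greedily choose $p$ vertices of $X$ whose pairwise distances in $\Gamma$ exceed $L$. Call these \emph{ports}. Form $B$ from the disjoint union of $X$ and $A$ by joining each $a_i$ to $i+5$ ports, using every port exactly once. For $Y\sub B$, write $Y_X=Y\cap X$ and $Y_A=Y\cap A$. Then
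\begin{equation}\label{split}
\delta(Y)=\delta(Y_X)+\delta(Y_A)-e(Y_A,Y_X)\geq\delta(Y_X)-p.
\end{equation}

We claim that $B\in\CF$ and $A\leq_d B$. Let $Y\sub B$ be non-empty. We must show that $\delta(Y)\geq F(|Y|)$, and that $\delta(Y)>\delta(A)$ if $Y\supsetneq A$.

Suppose first that $|Y_X|\leq L$. Then $Y_X$ is a forest, and each of its components has at most one port. Enumerate $Y$ by listing $Y_A$ first, and then each component of $Y_X$ outwards from a root, taking the port as the root if there is one. Each vertex of $Y_X$ then has at most one earlier neighbour. Hence $\delta(Y)\geq\delta(Y_A)+|Y_X|$, and $\delta(Y)\geq|Y|+1$ if $Y_A=\varnothing$. Both required inequalities follow, as $A\in\CF$, $F(1)\leq2$ and $F(x+1)\leq F(x)+1$. If $Y_X\neq\varnothing$, the last vertex listed has degree at most $1$ in $Y$, so we have also proved (B4).

If $L<|Y_X|<m$, then $\delta(Y_X)\geq|Y_X|/8$ by Fact \ref{expander}, and the inequalities follow from \eqref{split} and \eqref{choiceL}. If $|Y_X|\geq m$, they follow from \eqref{split}, \eqref{minimal} and \eqref{choicen}. This proves the claim. By Fact \ref{MF}(2), we may now assume that $B\leq_d M_F$.

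\emph{Properties \textup{(B2)} and \textup{(B3)}.} Let $Y\sub B$ with $|Y_X|\geq m$. Each term $2-(i+5)$ is negative, so
\[\delta(Y_A)-e(Y_A,Y_X)\geq\sum_{a_i\in Y_A}\bigl(2-(i+5)\bigr)-e(Y_A)\geq\sum_{i=1}^s\bigl(2-(i+5)\bigr)-e(A)=\delta(A)-p.\]
Together with \eqref{minimal}, this gives
\begin{equation}\label{generate}
\delta(Y)\geq\delta(X)+\delta(A)-p=\delta(B).
\end{equation}
So no proper closed subset of $B$ contains $m$ vertices of $X$. As $B$ is closed, (B2) follows.

Applying \eqref{generate} to $Y=B\setminus\{v\}$ shows that every $v\in B$ has degree at least $2$. Finally, vertices of $X$ have degree at most $5$ in $B$, and vertices of $A$ have degree at least $6$. An automorphism of $B$ therefore preserves $X$ and $A$. It fixes each $a_i$, since $a_i$ is the only vertex of $A$ with exactly $i+5$ neighbours in $X$.
\end{proof}

\section{Submodules of \texorpdfstring{$RM_F$}{RMF}}

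We now prove our main result.

\begin{thm}\label{main}
Let $F$ be a control function, let $G=\Aut(M_F)$ and let $R$ be a non-zero ring.
\begin{enumerate}
\item $RM_F$ contains a direct sum of infinitely many non-zero submodules. In particular, it satisfies neither the ascending nor the descending chain condition.
\item Every countably generated discrete $RG$-module is a quotient of a submodule of $RM_F$.
\end{enumerate}
\end{thm}

\subsection{Setup and notation}

Write $M_F$ as the union of a chain $A_1\sub A_2\sub\cdots$ of finite closed sets. Recursively, let $X_j,B_j,r_j,m_j$ be obtained from Proposition \ref{blocks} with $A=A_j$ and $\ell=\ell_j$, where $\ell_j$ exceeds $|B_i|$ and $r_i$ for all $i<j$. In particular, $r_1<r_2<\cdots$.

Let $\mc{X}_j=\{gX_j:g\in G\}$ and $\mc{X}=\bigcup_j\mc{X}_j$. We call the members of $\mc{X}$ \emph{blocks}. Define a homomorphism of $RG$-modules by
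\[\Sigma:R\mc{X}\to RM_F,\qquad\Sigma(X)=\sum_{v\in X}v.\]

Using Fact \ref{orient}, fix a $2$-orientation $\rho$ of $M_F$. We do not require $\rho$ to have any invariance. For $w\in M_F$, let $U_r(w)$ be the set of ends of $\rho$-directed walks of length at most $r$ starting at $w$.

\subsection{Informal overview of the proof}

Our aim is to show that $\Sigma$ is injective. A block has almost as many edges as a $2$-orientation allows, so nearly all of its vertices must use both of their out-edges inside it. Most vertices of a block are therefore heads of deep binary out-trees lying in the block. Such a tree is large enough to determine the block. Since $\rho$ alone determines the out-tree at a vertex, no vertex can be a head for two different blocks. Thus each block has more than half of its vertices reserved for it, and this leaves too little overlap for a linear dependence.

\subsection{Forcing out-trees}

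\begin{defn}
Let $X\in\mc{X}_j$. A vertex of $X$ is \emph{full in $X$} if it has two out-neighbours in $X$ under $\rho$. A vertex $w\in X$ is a \emph{head for $X$} if every vertex at distance less than $r_j$ from $w$, in the undirected graph $X$, is full in $X$. Write $H(X)$ for the set of heads for $X$.
\end{defn}

\begin{lem}\label{force}
Let $X\in\mc{X}_j$. Then $|H(X)|>|X|/2$. Moreover, if $w\in H(X)$, then $U_{r_j}(w)\sub X$ and $|U_{r_j}(w)|\geq m_j$.
\end{lem}

\begin{proof}
Write $r=r_j$ and $m=m_j$. For $v\in X$, let $d_X^+(v)\leq2$ be the number of out-neighbours of $v$ in $X$. Then
\[\sum_{v\in X}\bigl(2-d_X^+(v)\bigr)=2|X|-e(X)=\delta(X)\leq2m,\]
so at most $2m$ vertices of $X$ are not full. A ball of radius $r-1$ in $X$ has fewer than $4^r=m^2$ vertices. Hence at most $2m^3$ vertices are not heads, and $2m^3<|X|/2$ by (B1).

Let $w\in H(X)$. A vertex which is full in $X$ has no out-neighbour outside $X$. By induction on length, every directed walk of length at most $r$ from $w$ therefore stays in $X$, and each one of length less than $r$ has exactly two continuations. A directed walk never immediately reverses an edge, and $X$ has girth greater than $2r$, so these walks have distinct ends. They form a binary out-tree with $2^{r+1}-1\geq m$ vertices.
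\end{proof}

\subsection{Distinct blocks force incompatible trees}

\begin{lem}\label{overlap}
Let $X\in\mc{X}_j$ and $X'\in\mc{X}_k$, where $j\leq k$. If $|X\cap X'|\geq m_j$, then $j=k$ and $X=X'$.
\end{lem}

\begin{proof}
Write $X=gX_j$ and $X'=g'X_k$. By (B2), the closure of $X\cap X'$ is $gB_j$. As $g'B_k$ is closed and contains $X\cap X'$, we have $gB_j\sub g'B_k$.

Suppose that $j<k$. Then $gB_j$ is a subgraph of $g'B_k$ which meets $X'$ and has at most $\ell_k$ vertices. By (B4) it has a vertex of degree at most $1$, contradicting (B3).

So $j=k$ and $gB_j=g'B_j$. Then $g^{-1}g'$ restricts to an automorphism of $B_j$, which preserves $X_j$ by (B3). Hence $X=X'$.
\end{proof}

In particular, the orbits $\mc{X}_j$ are pairwise distinct.

\begin{lem}\label{disjoint}
If $X,X'$ are distinct blocks, then $H(X)\cap H(X')=\varnothing$.
\end{lem}

\begin{proof}
Say $X\in\mc{X}_j$ and $X'\in\mc{X}_k$ with $j\leq k$, and suppose that $w$ is a head for both. By Lemma \ref{force}, we have $U_{r_j}(w)\sub X$ and $U_{r_j}(w)\sub U_{r_k}(w)\sub X'$. So $|X\cap X'|\geq m_j$, contradicting Lemma \ref{overlap}.
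\end{proof}

\subsection{\texorpdfstring{$RM_F$}{RMF} does not have the ACC}

The remaining step is a unique-neighbour argument, familiar from expander codes (\cite{SS96}).

\begin{prop}\label{injective}
The map $\Sigma$ is injective.
\end{prop}

\begin{proof}
Suppose that $\sum_{X\in\mc{Y}}c_X\Sigma(X)=0$, where $\mc{Y}$ is a non-empty finite set of blocks and every $c_X$ is non-zero. Let $V=\bigcup\mc{Y}$. A vertex lying in only one block $X\in\mc{Y}$ would have coefficient $c_X$ in this sum, so every vertex of $V$ lies in at least two members of $\mc{Y}$. Using Lemmas \ref{force} and \ref{disjoint}, we obtain
\[|V|\leq\frac12\sum_{X\in\mc{Y}}|X|<\sum_{X\in\mc{Y}}|H(X)|\leq|V|,\]
which is impossible.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
By Proposition \ref{injective}, $RM_F$ contains a copy of $R\mc{X}=\bigoplus_{j\geq1}R\mc{X}_j$. The sums over $j\leq k$ strictly increase with $k$, and the sums over $j\geq k$ strictly decrease. This proves (1).

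For (2), let $P$ be a discrete module generated by $y_1,y_2,\dots$. The stabiliser of $y_i$ contains the pointwise stabiliser of $A_j$ for all sufficiently large $j$. Choose such an index $j(i)$ for each $i$, with $j(1)<j(2)<\cdots$. An element of $G$ which preserves $X_j$ also preserves $\cl(X_j)=B_j$, and so fixes $A_j$ pointwise by (B3). Hence $gX_{j(i)}\mapsto gy_i$ is well-defined, and extends to a surjective homomorphism $\bigoplus_iR\mc{X}_{j(i)}\to P$.
\end{proof}

By summing over arbitrary sets of indices, we see that $\mathbb{F}_pM_F$ has $2^{\aleph_0}$ submodules. Taking annihilators, the compact group $\mathbb{F}_p^{M_F}$ has $2^{\aleph_0}$ closed $G$-invariant subgroups, including an infinite descending chain. This is the form in which the question arises for finite covers.

\section{A Ramsey structure without the ACC}

\begin{thm}\label{ramsey}
There is an $\omega$-categorical structure $N$ such that $\Aut(N)$ is extremely amenable and $RN$ fails the ACC for every non-zero ring $R$.
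\end{thm}

We will expand the atomless Boolean algebra. It is convenient to describe the finite substructures through their atoms, as in the projective \Fr theory of \cite{IS06}.

\subsection{Filtered complexes}

\begin{defn}
A \emph{filtered complex} is a non-empty finite set $A$ together with families $\Delta_1(A)\supseteq\Delta_2(A)\supseteq\cdots$ of subsets of $A$, each closed under subsets and containing all singletons, such that:
\begin{itemize}
\item[($\ast$)] if $S\in\Delta_n(A)$ and $|S|\leq n$, then $S\in\Delta_k(A)$ for all $k$.
\end{itemize}
A map $u:B\to A$ is a \emph{morphism} if $\{u(T):T\in\Delta_n(B)\}\sub\Delta_n(A)$ for all $n$. It is an \emph{epimorphism} if equality holds for all $n$. Write $\Epi(B,A)$ for the set of epimorphisms.
\end{defn}

By ($\ast$), we have $\Delta_n(A)=\Delta_{|A|}(A)$ for $n\geq|A|$, so a finite set carries only finitely many such structures.

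For $1\leq n\leq b$, let $K_{b,n}$ be the filtered complex on $[b]$ in which $\Delta_j$ consists of all subsets if $j\leq n$, and of the subsets of size at most $n$ if $j>n$. By ($\ast$), a map $K_{b,n}\to A$ is a morphism exactly when its image belongs to $\Delta_n(A)$.

Associate to a filtered complex $A$ the Boolean algebra $\mc{P}(A)$, expanded by relations $Q_{n,k}$ for $n,k\geq1$. Here $Q_{n,k}(x_1,\dots,x_k)$ holds if some member of $\Delta_n(A)$ meets every $x_i$. The embeddings $\mc{P}(A)\to\mc{P}(B)$ are exactly the maps $x\mapsto u^{-1}(x)$ for $u\in\Epi(B,A)$. Let $\mc{K}$ be the class of these expanded algebras, up to isomorphism.

\begin{lem}
$\mc{K}$ is a \Fr class, and its limit $N_0$ is $\omega$-categorical.
\end{lem}

\begin{proof}
Let $u$ be a surjection from a filtered complex $B$ to a set $A$. The images of the families $\Delta_n(B)$ make $A$ a filtered complex: for ($\ast$), note that if $T\in\Delta_n(B)$, then $u(T)$ is also the image of a subset of $T$ of size $|u(T)|$. So $\mc{K}$ is closed under substructures.

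For amalgamation, take $u\in\Epi(B,A)$ and $v\in\Epi(C,A)$, and let $D=B\times_AC$ be the fibre product. Put a subset of $D$ in $\Delta_n(D)$ if its projections lie in $\Delta_n(B)$ and $\Delta_n(C)$. Projections do not increase size, so ($\ast$) holds. Given $T\in\Delta_n(B)$, choose $T'\in\Delta_n(C)$ with $v(T')=u(T)$. Then $T\times_AT'$ belongs to $\Delta_n(D)$ and projects onto $T$. So $D\to B$ is an epimorphism, and likewise $D\to C$. Taking $A$ to be a point gives joint embedding.

A substructure generated by $k$ elements has at most $2^k$ atoms. There are therefore finitely many isomorphism types of $k$-tuples, and $N_0$ is $\omega$-categorical.
\end{proof}

\subsection{An ascending chain}

For $x_1,\dots,x_k\in N_0$, define an element of $RN_0$ by
\[z(x_1,\dots,x_k)=\sum_{I\sub[k]}(-1)^{|I|}\Bigl\langle\,\bigvee_{i\in I}x_i\Bigr\rangle,\]
where $\langle x\rangle$ denotes the basis vector corresponding to $x$. (These are the inclusion--exclusion elements of the M\"obius algebra of \cite{Sol67}.) Let $J_n$ be the $R$-span of all $z(x_1,\dots,x_k)$ for which $1\leq k\leq n$ and $Q_{k,k}(x_1,\dots,x_k)$ fails. Then $J_1\sub J_2\sub\cdots$ are $\Aut(N_0)$-submodules.

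\begin{lem}\label{chain}
If $R$ is non-zero, then $J_n\neq J_{n+1}$ for all $n\geq1$.
\end{lem}

\begin{proof}
Embed $\mc{P}(K_{n+1,n})$ in $N_0$, with atoms $a_1,\dots,a_{n+1}$. These satisfy $Q_{n,n+1}$ but not $Q_{n+1,n+1}$. So $z=z(a_1,\dots,a_{n+1})$ lies in $J_{n+1}$.

Suppose that $z$ is a linear combination of generators of $J_n$. Take a finite substructure $\mc{P}(B)$ of $N_0$ containing the $a_i$ and all arguments of those generators, and choose $T\in\Delta_n(B)$ meeting every $a_i$. Define a linear map $\varphi:R\mc{P}(B)\to R$ by setting $\varphi\langle x\rangle=1$ if $x\cap T=\varnothing$, and $\varphi\langle x\rangle=0$ otherwise. Then
\[\varphi\bigl(z(x_1,\dots,x_k)\bigr)=\prod_{i=1}^k\bigl(1-\varphi\langle x_i\rangle\bigr),\]
which is $1$ if $T$ meets every $x_i$ and $0$ otherwise. Hence $\varphi(z)=1$. But $T\in\Delta_k(B)$ for all $k\leq n$, so $\varphi$ vanishes on each of the generators used. This is a contradiction.
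\end{proof}

\subsection{\texorpdfstring{$\mc{K}$}{K} has finite Ramsey degrees}

\begin{lem}\label{degrees}
Every member of $\mc{K}$ has finite Ramsey degree.
\end{lem}

\begin{proof}
Let $A,B$ be filtered complexes, and fix a number $q$ of colours. We may assume that $\Epi(B,A)\neq\varnothing$, so that $b=|B|\geq|A|$. For $D\in\{A,B\}$ and $n\leq b$, let $W_n(D)$ be the set of morphisms $K_{b,n}\to D$. Each $u\in\Epi(B,A)$ gives, by composition, a surjection $u_*:W_n(B)\to W_n(A)$.

We first order the sets $W_n(B)$. Fix a linear order on $B$. List the non-empty members of $\Delta_1(B)$ as $T_1,T_2,\dots$ so that, for every $n$, those in $\Delta_n(B)$ form an initial segment. Order the maps $w\in W_n(B)$ by the least $i$ with $\im w\sub T_i$, breaking ties lexicographically.

For $u\in\Epi(B,A)$, let $S_i$ be the set $u(T_i)$ with the order induced by $u|_{T_i}$. The \emph{profile} of $u$ is the sequence of ordered sets $S_1,S_2,\dots$ after deleting each term which is contained, as a set, in an earlier term. The remaining terms have distinct underlying sets, so the number of possible profiles is bounded by some $t$ depending only on $|A|$.

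We claim that the profile of $u$ determines the order induced by $u_*$ on $W_n(A)$, for every $n\leq b$. Let $v\in W_n(A)$, and let $i$ be least with $\im v\sub S_i$. Then $S_i$ is the first term of the profile containing $\im v$. Also $T_i\in\Delta_n(B)$, because $\im v$ is the image of some member of $\Delta_n(B)$ and these members form an initial segment. No preimage of $v$ has its image in an earlier $T_{i'}$. So the least preimage of $v$ is $s\circ v$, where $s(x)=\min(T_i\cap u^{-1}(x))$. The induced order therefore compares two maps by the first term of the profile containing their images, breaking ties lexicographically in the order of that term. This proves the claim.

Take $k_1,\dots,k_b$ from Fact \ref{GR}, applied to the sets $W_n(A)$, the linear orders $W_n(B)$ and $q$. Let $C$ be the disjoint union of $k_n$ copies of $K_{b,n}$ for each $n\leq b$, where $\Delta_j(C)$ is the union of the families $\Delta_j$ of the copies. For $D\in\{A,B\}$, a tuple of surjections $([k_n]\to W_n(D))_{n\leq b}$ specifies a morphism on each copy, and hence a morphism $C\to D$. This is an epimorphism, since each non-empty member of $\Delta_n(D)$ is the image of a map in $W_{\min(n,b)}(D)$.

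A $q$-colouring of $\Epi(C,A)$ thus colours the tuples of surjections $([k_n]\to W_n(A))_{n\leq b}$. Let $(f_n)_n$ be given by Fact \ref{GR}, and let $f\in\Epi(C,B)$ be the corresponding epimorphism. For $u\in\Epi(B,A)$, the map $u\circ f$ corresponds to $(u_*f_n)_n$. By the claim, its colour depends only on the profile of $u$. So $\Epi(B,A)\circ f$ receives at most $t$ colours.
\end{proof}

\begin{proof}[Proof of Theorem \ref{ramsey}]
By Lemma \ref{degrees} and Fact \ref{zucker}, $\Aut(N_0)$ has a coprecompact extremely amenable closed subgroup $H$. Coprecompactness means that each $\Aut(N_0)$-orbit of tuples splits into finitely many $H$-orbits. Let $N$ be the expansion of $N_0$ by a relation for each $H$-orbit of tuples. Then $N$ is $\omega$-categorical and $\Aut(N)=H$. The $J_n$ are $H$-submodules of $RN$, and they form a strictly ascending chain by Lemma \ref{chain}.
\end{proof}

\end{document}
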